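# Implicit Representations of Graphs with One Real Parameter per Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** The implicit graph conjecture was disproved in [H. Hatami, P. Hatami, The implicit graph conjecture is false, FOCS 2022]. For the factorial classes defined by polynomial inequalities in real coordinates, the best known adjacency labels are still of polynomial length. The coordinates cannot serve as labels, since they may need exponentially many digits. We show that one such coordinate per vertex can always be eliminated. Given real polynomials in two variables whose degrees sum to $\Delta$, any $n$ real numbers can be labelled with $O(\log^2 n\log\Delta)$ bits each, so that two labels determine the signs of all the polynomials at the corresponding pair. The direct method needs about $\Delta\log n$ bits, and our bound is optimal up to a factor $O(\log n)$ when $\Delta\ge\log^2 n$. As applications, we obtain labels of $O(\log^3 n)$ bits for unit disk graphs with centres on polynomially many prescribed parallel lines, and for balls of arbitrary radii in any prescribed metric space of polynomial size. The case of two unrestricted coordinates remains open.

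## 1 Introduction

A *labelling scheme* for a class of graphs assigns a binary word to each vertex of each graph in the class, so that the adjacency of two vertices is a function of their words. A scheme with words of length $O(\log n)$ on $n$-vertex graphs is an *implicit representation* [10]. A class with such a representation contains $2^{O(n\log n)}$ labelled graphs on $n$ vertices, i.e. its speed is at most *factorial*. The implicit graph conjecture asserted the converse for hereditary classes. Atminas, Collins, Lozin and Zamaraev [2] developed several tools for proving that a class is factorial or has an implicit representation.

Hatami and Hatami [9] refuted the conjecture with factorial classes that require labels of $n^{1/2-\varepsilon}$ bits. Their classes are built from random graphs, and so the question has moved to classes with more structure. For instance, hereditary classes of speed at most $n!\,c^n$ have labels of $O(\log^2 n)$ bits [15].

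Much less is known about *semi-algebraic* classes. Here the vertices are points of $\mathbb R^d$, and adjacency depends on the signs of finitely many polynomials. Unit disk graphs and intersection graphs of segments are typical examples. These classes are at most factorial, but their coordinates may require exponentially many bits [12]. Labels of sublinear length were found by Fitch [7] and Alon [1]. Cardinal and Sharir [4] improved the length to $O(n^{1-2/(d+1)+\varepsilon})$, which is $O(n^{1/3+\varepsilon})$ for unit disk graphs. They also showed that $O(\log n)$ bits suffice for a fixed number of linear polynomials.

In this paper, a vertex carries one arbitrary real number together with some discrete data, such as further coordinates of bounded precision. Each choice of discrete data for two vertices gives its own polynomials in two real variables. Hence the sum $\Delta$ of all the degrees is large, typically polynomial in $n$.

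There is a direct way to label such graphs. One cuts the zero sets of the polynomials into monotone arcs and, separately for each arc, replaces the numbers to be compared by their ranks. This is in the spirit of the locally bounded coverings of [2] and of the linear case in [4]. It costs about $\Delta\log n$ bits, which is useless once $\Delta\ge n$.

Our main result (Theorem 1) reduces the length to $O(\log^2 n\log\Delta)$, with an absolute constant and for arbitrary real coefficients. In particular, a label consisting of polylogarithmically many bits and one real number, decoded by an algebraic computation of polylogarithmic depth, can be replaced by polylogarithmically many bits alone. We also show that for polynomial $\Delta$ the length cannot in general be reduced to $O(\log n)$.

These results fall short of a solution for all semi-algebraic classes. In particular, they do not improve the bound of [4] for unit disk graphs in which both coordinates are unrestricted.

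Several ingredients come from earlier work. Composing two-variable inequalities along paths goes back to Shostak [14]. We select landmarks by random geometric shifts, as in the graph decompositions of Linial and Saks [11] and of Miller, Peng and Xu [13]. The rule of keeping every candidate within one of the best is used by Elkin and Neiman [6]. Serving a whole nested family of sets by a short list is the idea of Cohen's least-element lists [5]. Our lower bounds rest on an argument of Gavoille, Peleg, Pérennes and Raz [8].

Section 2 develops the tools and proves the main theorem. Section 3 contains the applications and the lower bounds, and Section 4 lists open problems. We finish this section with some terminology.

All logarithms are binary, and $n\ge2$. The *sign* of a number is $-$, $0$ or $+$. The *position* of a number $\xi$ with respect to a finite set $Z\subset\mathbb R$ specifies the sign of $\xi-z$ for every $z\in Z$. There are $2|Z|+1$ positions.

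A *one-parameter system* $S$ of degree at most $\Delta$, where $\Delta\ge 2$, consists of

- a set of $N$ *types*;
- a finite set $\mathcal P$ of non-constant real polynomials $p(s,t)$ whose degrees sum to at most $\Delta$;
- a rule that decides adjacency from two types and the signs of the polynomials in $\mathcal P$.

A graph belongs to the class $X(S)$ if its vertices $x$ can be given types and real numbers $\xi_x$ so that the rule, applied to the types of $x,y$ and the signs of the values $p(\xi_x,\xi_y)$, gives the adjacency of any two distinct vertices $x,y$. This class is hereditary. The decoder of a labelling scheme may depend on $S$ and $n$, but not on the graph. We impose no bound on its running time.

We use the following result of Basu, Pollack and Roy [3]. Consider $m$ real polynomials of degree at most $D$ in $k$ variables, and partition $\mathbb R^k$ according to their signs. Then the parts have altogether at most
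$$
\sum_{j=0}^{k}\binom mj 4^j\,D(2D-1)^{k-1} \tag{1}
$$
connected components. In particular, $X(S)$ contains $(nN\Delta)^{O(n)}$ labelled graphs on $n$ vertices.

## 2 Tools

### 2.1 Arcs and records

**Definition 1.** An *arc* of degree at most $D$ is a continuous strictly monotone bijection $\varphi:U\to W$ between open intervals whose graph is a connected component of
$$\{(s,t)\in U\times W:\ q(s,t)=0\}$$
for some polynomial $q$ of degree at most $D$. The intervals may be unbounded.

The inverse of an arc is an arc with the same bound on the degree. In this subsection, $D\ge2$ and $\Phi$ is a set of at most $D$ arcs of degree at most $D$, closed under inverses.

A *word* of length $k$ is a composition $\varphi_k\circ\dots\circ\varphi_1$ of arcs from $\Phi$. The word of length $0$ is the identity on $\mathbb R$. Every word is continuous and strictly monotone on its domain, which is an open interval, possibly empty. There are at most $D^{R+1}$ words of length at most $R$.

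**Definition 2.** The *$R$-pattern* of a number $\theta$ specifies which words of length at most $R$ are defined at $\theta$, and the sign of $u(\theta)-v(\theta)$ for any two such words $u,v$. The *$R$-record of $\xi$ at $\theta$* consists of the $R$-pattern of $\theta$ and the sign of $\xi-w(\theta)$ for every such word $w$.

A record describes exponentially many comparisons, but it has a short code.

**Lemma 1.** *For $R\ge1$, there are $D^{O(R)}$ different $R$-records. Hence a record can be encoded with $O(R\log D)$ bits.*

*Proof.* We first show that the set of fixed points of a word $\varphi_k\circ\dots\circ\varphi_1$ has at most $(256D)^k$ connected components. This is clear for $k=0$, so let $k\ge1$. Let $\varphi_i$ be given by $U_i$, $W_i$ and $q_i$. Writing $t_k=t_0$, consider the set
$$
C=\{(t_0,\dots,t_{k-1}):\ (t_{i-1},t_i)\in U_i\times W_i \text{ and } q_i(t_{i-1},t_i)=0\text{ for }1\le i\le k\}.
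$$
It is defined by prescribing the signs of at most $5k$ polynomials. By (1), it has at most $2^{5k}4^k(2D)^k=(256D)^k$ components.

The image of a component of $C$ under the projection to $(t_{i-1},t_i)$ is connected. By Definition 1, this image is either contained in the graph of $\varphi_i$ or disjoint from it. Therefore the tuples with $t_i=\varphi_i(t_{i-1})$ for all $i$ form a union of components of $C$. The fixed points are the projection of this union to $t_0$, which proves the claim.

Now let $u,v$ be words of length at most $R$. The equality $u(\theta)=v(\theta)$ holds exactly at the fixed points of $v^{-1}\circ u$, a word of length at most $2R$. For all pairs $u,v$, mark the finite endpoints of the components of this set. Also mark the finite endpoints of the domains of all words of length at most $R$.

We have marked $D^{O(R)}$ points. By continuity, the $R$-pattern is constant on each interval containing no marked point. So there are $D^{O(R)}$ patterns. Each of them extends to at most $2D^{R+1}+1$ records. ∎

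**Lemma 2.** *Let $\varphi:U\to W$ be an arc in $\Phi$, and let $\xi\in U$ and $\eta\in W$. There is a procedure which, given $\varphi$ and the $R$-records of $\xi$ and $\eta$ at the same number $\theta$, either returns the sign of $\eta-\varphi(\xi)$ or reports failure. It does not fail if some word of length at most $R-1$ maps $\theta$ into the closed interval with endpoints $\xi$ and $\varphi^{-1}(\eta)$.*

*Proof.* Put $\xi'=\varphi^{-1}(\eta)$. The procedure examines every word $w$ of length at most $R-1$ such that $\varphi\circ w$ is defined at $\theta$. Let $z=w(\theta)$. The first record gives the sign of $\xi-z$. The second gives the sign of $\eta-\varphi(z)$ and hence, by monotonicity, that of $\xi'-z$.

The point $z$ lies in the closed interval with endpoints $\xi,\xi'$ precisely when these two signs are neither both positive nor both negative. In that case they determine the sign of $\xi'-\xi$, and therefore that of $\eta-\varphi(\xi)$. The procedure fails if no examined word has this property. Since the interval is contained in $U$, every word of length at most $R-1$ that maps $\theta$ into it is examined. ∎

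### 2.2 Landmarks

In our scheme, each vertex will store its records at the numbers of a few vertices, its landmarks. The purpose of this subsection is to choose them so that every comparison has a suitable common landmark.

Let $V$ be a set of $n$ elements. A *distance function* is a map $d:V\to\{0,1,2,\dots,\infty\}$ that takes the value $0$ somewhere. Two distance functions $d,d'$ are *close* if $d\le d'+1$ and $d'\le d+1$ everywhere. A *chain* is a finite sequence of distance functions with $d_1\ge d_2\ge\cdots$ pointwise.

**Lemma 3.** *Let $L=\lceil\log n\rceil+1$. Given at most $2n$ chains, one can assign to each chain $\mathcal C$ a set $H(\mathcal C)\subseteq V$ of at most $13L$ elements with the following property. Whenever $d\in\mathcal C$ and $d'\in\mathcal C'$ are close, there is an element $h\in H(\mathcal C)\cap H(\mathcal C')$ with $d(h),d'(h)\le L+1$.*

*Proof.* Give the elements $h\in V$ independent random integer levels $\ell_h\ge0$ with $\Pr(\ell_h\ge i)=2^{-i}$. For a distance function $d$, let
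$$\mu(d)=\max_{h\in V}\,(\ell_h-d(h)).$$
Note that $\mu(d)\ge0$. Define
$$
H(\mathcal C)=\{h\in V:\ \ell_h-d(h)\ge\mu(d)-1\text{ for some }d\in\mathcal C\}.
$$
Let $\mathcal E$ be the event that all levels are at most $L$. It fails with probability at most $n2^{-L-1}\le1/4$. We prove two claims.

(1) *If $\mathcal E$ holds, then the sets $H(\mathcal C)$ have the required intersection property.*

Let $d\in\mathcal C$ and $d'\in\mathcal C'$ be close, and assume without loss of generality that $\mu(d)\ge\mu(d')$. Let $h$ attain $\mu(d)$. Then
$$\ell_h-d'(h)\ge\mu(d)-1\ge\mu(d')-1,$$
so $h$ belongs to both sets. Moreover, $d(h)\le\ell_h\le L$ and $d'(h)\le L+1$.

(2) *For each chain $\mathcal C$, the probability that $\mathcal E$ holds and $|H(\mathcal C)|\ge13L$ is at most $3^{-L}$.*

We ask questions about the levels while keeping a counter $c$, initially $0$. Go through the functions $d\in\mathcal C$ in order. For each of them, go through the elements $h$ with $d(h)<\infty$ in a fixed order. Ask whether
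$$\ell_h\ge c+d(h)+1.$$
If the answer is yes, increase $c$ by one and ask again. Otherwise move on to the next element. Since the chain is non-increasing, the counter equals $\mu(d)$ when the treatment of $d$ ends.

Call the complete sequence of answers a *transcript*. Distinct transcripts are disjoint events. Each question concerns a single level, so each transcript is an event of the form
$$T=\{\ell_h\in A_h\text{ for all }h\in V\}.$$
If $\mathcal E$ holds, the transcript contains at most $L$ positive answers.

Fix a transcript $T$ with at most $L$ positive answers. We compare its probability with its probability under a second distribution $Q$, in which the levels are independent and $Q(\ell_h\ge i)=2^{-i-1}$ for $i\ge1$. There are three kinds of elements.

- No question was asked about $h$. Then $h\notin H(\mathcal C)$, and $A_h$ contains all possible levels.
- Some answer about $h$ was positive. There are at most $L$ such elements. Here $0\notin A_h$, so $\Pr(\ell_h\in A_h)=2Q(\ell_h\in A_h)$.
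- Questions were asked about $h$, and all answers were negative. Then $A_h=\{0,\dots,\tau_h-1\}$, where $\tau_h\ge1$ is the least threshold asked.

Suppose an element $h$ of the third kind belongs to $H(\mathcal C)$ because of a function $d$. The threshold asked about $h$ during the treatment of $d$ was at most $\mu(d)+d(h)+1\le\ell_h+2$. Hence $\ell_h\in\{\tau_h-2,\tau_h-1\}$. Let $Y_h$ be the indicator of this last event, whose probability is at most $3\cdot2^{-\tau_h}$. Then
$$
\mathbb E\left[(7/6)^{Y_h}\,\mathbf 1_{\ell_h\in A_h}\right]\le1-2^{-\tau_h}+\tfrac16\cdot3\cdot2^{-\tau_h}=1-2^{-\tau_h-1}=Q(\ell_h\in A_h).
$$

On $T$, the size of $H(\mathcal C)$ is at most the number of elements of the second kind plus the sum of the $Y_h$. Each element of the second kind therefore contributes a factor of at most $\frac76\cdot2\,Q(\ell_h\in A_h)$. By independence,
$$
\mathbb E\left[(7/6)^{|H(\mathcal C)|}\,\mathbf 1_T\right]\le(7/3)^L\,Q(T).
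$$
Summing over these disjoint transcripts gives $\mathbb E[(7/6)^{|H(\mathcal C)|}\mathbf 1_{\mathcal E}]\le(7/3)^L$. Since $(7/3)(6/7)^{13}<1/3$, Claim (2) follows from Markov's inequality.

There are at most $2n\le2^L$ chains, and $L\ge2$. So the probability that $\mathcal E$ fails or some set is too large is at most $1/4+(2/3)^L<1$. A suitable choice of levels therefore exists. ∎

### 2.3 Signs of polynomials

We first combine the two tools.

**Lemma 4.** *Let $\Phi$ be as in Section 2.1. Any real numbers $\xi_1,\dots,\xi_n$ can be given labels of $O(\log^2n\log D)$ bits with the following property. Whenever $\varphi:U\to W$ belongs to $\Phi$, $\xi_x\in U$ and $\xi_y\in W$, the sign of $\xi_y-\varphi(\xi_x)$ is determined by $\varphi$ and the labels of $x$ and $y$.*

*Proof.* Let $V=\{1,\dots,n\}$. For a closed interval $I$ and $h\in V$, let $d_I(h)$ be the least length of a word that maps $\xi_h$ into $I$. Put $d_I(h)=\infty$ if there is no such word.

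Consider a triple $(x,y,\varphi)$ as in the statement. Let $I$ be the closed interval with endpoints $\xi_x$ and $\varphi^{-1}(\xi_y)$. Then $J=\varphi(I)$ is the closed interval with endpoints $\varphi(\xi_x)$ and $\xi_y$. We attach $I$ to $x$ and $J$ to $y$.

As $d_I(x)=d_J(y)=0$, both $d_I$ and $d_J$ are distance functions. They are close, because a word that reaches one of the two intervals can be followed by $\varphi$ or $\varphi^{-1}$ to reach the other.

Every interval attached to $x$ has $\xi_x$ as an endpoint. Those with left endpoint $\xi_x$ are nested, and so are those with right endpoint $\xi_x$. Enlarging $I$ can only decrease $d_I$. Hence the intervals attached to $x$ give at most two chains. Apply Lemma 3 to the chains of all the elements of $V$, and let $H_x$ be the union of the sets assigned to the chains of $x$.

The label of $x$ lists, for every $h\in H_x$, the index $h$ and the $(L+2)$-record of $\xi_x$ at $\xi_h$. There are at most $26L$ entries, and by Lemma 1 each takes $O(\log n\log D)$ bits.

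To decode, apply the procedure of Lemma 2 to every index that appears in both labels. No wrong answer is ever returned. By Lemma 3, some common index $h$ satisfies $d_I(h)\le L+1$, and for this index the procedure does not fail. ∎

**Theorem 1.** *Let $\mathcal P$ be a finite set of real polynomials in two variables whose degrees sum to at most $\Delta$, where $\Delta\ge2$. Any real numbers $\xi_1,\dots,\xi_n$ can be given labels of*
$$O(\log^2n\,\log\Delta)$$
*bits such that the labels of $x$ and $y$ determine the sign of $p(\xi_x,\xi_y)$ for every $p\in\mathcal P$. The decoder depends only on $\mathcal P$ and $n$, and the implied constant is absolute.*

*Proof.* It suffices to determine the signs of the irreducible real factors of the polynomials in $\mathcal P$. Let $q(s,t)$ be such a factor, of degree $e$, and suppose that it depends on both variables.

The partial derivatives $q_s$ and $q_t$ are non-zero and coprime to $q$. By Bézout's theorem, each has at most $e(e-1)$ common zeros with $q$. Let $Z_q$ consist of the first coordinates of these common real zeros, together with the real roots of the leading coefficient of $q$ as a polynomial in $t$. Then $|Z_q|\le2e^2$.

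Let $U$ be a component of $\mathbb R\setminus Z_q$. For $s\in U$, the real roots of $q(s,\cdot)$ are simple and locally bounded. By the implicit function theorem, the zeros of $q$ in $U\times\mathbb R$ form the graphs of at most $e$ differentiable functions $\varphi_1<\varphi_2<\cdots$ on $U$. Their derivatives $-q_s/q_t$ do not vanish. Thus each $\varphi_i$ is an arc of degree at most $e$. The sign of $q$ is constant on each region into which the graphs cut $U\times\mathbb R$.

Let $\Phi$ consist of all these arcs, for all $q$ and $U$, and their inverses. Let $Z$ consist of

- the elements of all the sets $Z_q$;
- the real roots of $q(s_0,\cdot)$ for each $q$ and $s_0\in Z_q$, a non-zero polynomial because $q$ is irreducible;
- the finite endpoints of the ranges of the arcs;
- the real roots of the factors that depend on only one variable.

Both $\Phi$ and $Z$ have $O(\Delta^3)$ elements. The label of $x$ consists of the position of $\xi_x$ with respect to $Z$ and the label given by Lemma 4 with $D=O(\Delta^3)$.

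The positions determine the signs of the factors in one variable. They also determine the sign of $q(\xi_x,\xi_y)$ when $\xi_x\in Z_q$. Otherwise the position of $\xi_x$ identifies the component $U$ containing it, and we need to compare $\xi_y$ with each $\varphi_i(\xi_x)$.

The position of $\xi_y$ shows whether it lies below, above or inside the range of $\varphi_i$. In the first two cases the comparison is settled, and in the third it is settled by Lemma 4. ∎

### 2.4 Remarks

A vertex may carry $k$ real numbers, provided that each polynomial involves at most one number from each of the two vertices. Applying Theorem 1 to all $kn$ numbers gives labels of $O(k\log^2(kn)\log\Delta)$ bits.

In Lemma 4, the algebraic nature of the arcs is used only through Lemma 1, but it cannot be dispensed with. For every $k\times k$ table of signs $\sigma$, choose an integer $c_\sigma$, with different choices far apart. There are increasing homeomorphisms $\varphi_1,\dots,\varphi_k$ of $\mathbb R$ such that
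$$\varphi_j(c_\sigma+i)=c_\sigma+i+j+\sigma_{ij}/3\qquad(1\le i,j\le k,\ \sigma_{ij}=\pm1).$$
The comparisons among the $2k$ numbers $c_\sigma+1,\dots,c_\sigma+2k$ determine all $k^2$ entries of $\sigma$. So for these $k$ maps, labels of at least $k/2$ bits are necessary.

## 3 Applications

### 3.1 Labels containing a real number

Adding the type of a vertex to its label from Theorem 1 gives the following.

**Corollary 1.** *If $S$ is a one-parameter system with $N$ types and degree at most $\Delta$, then $X(S)$ has a labelling scheme of length $\log N+O(\log^2n\log\Delta)$.*

An *algebraic computation tree* computes with its inputs and arbitrary real constants. Each internal node performs an addition, a subtraction or a multiplication, or branches on the sign of an available value.

**Corollary 2.** *Suppose that the vertices of each $n$-vertex graph in a class $X$ can be given a word of $b$ bits and a real number. Suppose also that adjacency is decided from the two numbers by an algebraic computation tree of depth at most $r\ge1$, which depends only on $n$ and the two words. Then $X$ has a labelling scheme of length $O((b+r)\log^2n)$.*

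*Proof.* There are at most $4^b$ trees. Each has at most $3^r$ branching nodes, and each such node tests a polynomial of degree at most $2^r$. Apply Corollary 1 with $N=2^b$ and $\Delta=4^b6^r$. ∎

### 3.2 Geometric graphs

**Corollary 3.** *Fix a semi-algebraic adjacency relation on $\mathbb R^d$. For any set $A\subset\mathbb R^{d-1}$ of $N\ge2$ points, the graphs realizable with vertices in $A\times\mathbb R$ have a labelling scheme of length $O(\log^2n\log N)$. The implied constant depends only on the relation.*

*Proof.* Take the points of $A$ as types. Substituting each ordered pair of types into the defining polynomials gives a system of degree $O(N^2)$. ∎

For example, if all coordinates but the last are rational numbers of at most $b$ bits, then $O(b\log^2n)$ bits suffice, whatever the precision of the last coordinate.

**Corollary 4.** *Each of the following classes has a labelling scheme of length $O(\log^2n\log N)$, where $N\ge2$ and the implied constant is absolute.*

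1. *Unit disk graphs whose centres lie on $N$ prescribed parallel lines.*
2. *Graphs whose vertices are pairs $(a,r)$, where $a$ is a point of a prescribed $N$-point metric space and $r\ge0$ is real, with $(a,r)$ adjacent to $(a',r')$ if $r+r'\ge\operatorname{dist}(a,a')$. This includes intersection graphs of closed Euclidean balls with $N$ prescribed possible centres, in any dimension.*
3. *Incidence graphs of points and half-planes, where the abscissae of the points and the slopes of the boundary lines come from a prescribed set of $N$ real numbers.*
4. *Graphs whose vertices are points on $N$ prescribed segments in the plane, two points being adjacent if the open segment between them avoids all $N$ segments.*

*Proof.* Items 1 and 3 follow from Corollary 3. In item 3, the free parameter is the ordinate of a point or the intercept of a line. The type also records whether the vertex is a point, an upper half-plane or a lower half-plane.

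For item 2, use the at most $N^2$ polynomials $s+t-\operatorname{dist}(a,a')$.

For item 4, parametrize each segment linearly. For each choice of the segments containing the two points and of a potential obstacle, obstruction is a semi-algebraic condition of bounded complexity on the two parameters. Hence $\Delta=O(N^3)$. ∎

When $N$ is polynomial in $n$, all these labels have $O(\log^3n)$ bits. For item 1, this should be compared with $O(n^{1/3+\varepsilon})$ from [4]. Taking $N=n$, we also see that every unit disk graph has labels of $O(\log^3n)$ bits if the decoder is told the abscissae of the centres.

### 3.3 Lower bounds

Counting gives a lower bound of order at most $\log(nN\Delta)$ for a one-parameter system. We now show that this order cannot always be attained.

An *$(h,M)$-tree* is the complete binary tree with leaf set $\{0,1\}^h$, with a value $z(v)\in\{1,\dots,M\}$ at each internal node $v$. A *value scheme* labels the leaves of every $(h,M)$-tree. For leaves $x<y$ in the lexicographic order, its decoder must recover the value at their lowest common ancestor from the ordered pair of their labels. The next lemma is essentially from [8], and we include the short proof.

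**Lemma 5.** *A value scheme for $(h,M)$-trees uses at least $M^{h/2}$ different labels.*

*Proof.* We use induction on $h$, for all $M$ simultaneously. The case $h=0$ is trivial. Let $h\ge1$, and take a scheme with $g$ labels. For some value $z$, at most $g^2/M$ ordered pairs of labels are decoded as $z$.

Given an $(h-1,M^2)$-tree, regard each of its values as a pair of values in $\{1,\dots,M\}$. This produces two $(h-1,M)$-trees. Make them the left and right subtrees of a root with value $z$. Label each leaf of the given tree by the pair of labels of its two copies.

Decoding the two components separately shows that this is a value scheme for $(h-1,M^2)$-trees. Each of its labels is a pair decoded as $z$. By induction, $g^2/M\ge M^{h-1}$, as required. ∎

**Theorem 2.** *Let $h,q\ge1$ and $M\ge2$ be integers.*

1. *There is a set of $h(M+1)$ linear polynomials for which labels as in Theorem 1 require at least $\frac h2\log M$ bits when $n=2^h$.*
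2. *There is a one-parameter system with $q$ types and degree $2h(2^{q^2}+1)$ whose graphs on $q2^h$ vertices require adjacency labels of at least $hq/2$ bits.*

*Proof.* Put $B=4M$. Given an $(h,M)$-tree, identify its nodes with binary words and assign to a leaf $x$ the number
$$
\xi_x=\sum_{j=1}^h x_j\,z(x_1\dots x_{j-1})\,B^{-j}.
$$
Suppose that $x<y$ first differ in place $j$, and let $z$ be the value at their lowest common ancestor. Then
$$
\xi_y-\xi_x=(z+\varepsilon)B^{-j},\qquad|\varepsilon|\le\frac M{B-1}\le\frac13.
$$
The open intervals $\big((z-\frac12)B^{-j},(z+\frac12)B^{-j}\big)$, for $1\le z\le M$ and $1\le j\le h$, are pairwise disjoint. Therefore $z$ is determined by the signs at $(\xi_x,\xi_y)$ of the polynomials
$$
t-s-(i+\tfrac12)B^{-j}\qquad(0\le i\le M,\ 1\le j\le h).
$$
Labels that determine these signs form a value scheme, and item 1 follows from Lemma 5.

For item 2, let $M=2^{q^2}$ and identify the values with the binary $q\times q$ matrices. Replace each leaf $x$ by $q$ vertices $(x,i)$, where $(x,i)$ has type $i$ and number $\xi_x$. For $x<y$, join $(x,i)$ to $(y,i')$ if the matrix at the lowest common ancestor has entry $1$ in place $(i,i')$. Copies of the same leaf are non-adjacent.

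All these graphs belong to one system. Its polynomials are those above, together with those obtained by exchanging $s$ and $t$. Suppose the system has adjacency labels of $k$ bits. Concatenating the labels of the $q$ copies of each leaf gives a value scheme with labels of $qk$ bits. By Lemma 5, $qk\ge hq^2/2$. ∎

For $\Delta\ge\log^2n$, item 1 with $h=\lfloor\log n\rfloor$ and $M=\lfloor\Delta/h\rfloor-1$ gives a lower bound of $\Omega(\log n\log\Delta)$. So in this range Theorem 1 is optimal up to a factor $O(\log n)$.

Item 2 with $q=\lfloor\sqrt h\rfloor$ gives systems of degree polynomial in $n$ that require $\Omega(\log^{3/2}n)$ bits. Thus, over all one-parameter systems with $N$ and $\Delta$ polynomial in $n$, the worst-case length of adjacency labels lies between $\Omega(\log^{3/2}n)$ and $O(\log^3n)$.

## 4 Concluding remarks and open problems

We have shown that one real number in a label can be exchanged for few bits, at a cost logarithmic in the algebraic complexity of the adjacency rule. It would be interesting to know whether the bound in Theorem 1 can be lowered to $O(\log n\log\Delta)$.

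The main open problem is whether every semi-algebraic class has labels of polylogarithmic length. Our proof uses the restriction to one parameter in two places. The intervals relevant to a vertex form two chains, and a single arc carries an interval at one vertex to an interval at another. With two parameters, one nearly tight inequality no longer locates a vertex in terms of its neighbour, and both properties are lost.

The simplest case we cannot handle is linear. One side consists of points $(a,\eta)$ with $a\in\{1,\dots,n\}$ and $\eta\in\mathbb R$. The other consists of arbitrary pairs $(\xi,\xi')\in\mathbb R^2$, and adjacency means $\eta\ge\xi+a\xi'$. Do these graphs have labels of polylogarithmic length?
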